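\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Multicolour entropy: a countability threshold\\ and intervals of growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

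\begin{abstract}
A hereditary property of $k$-edge-coloured complete graphs has $(\rho+o(1))^{\binom n2}$ members on $n$ vertices, for some growth rate $\rho\in[1,k]$. For $k=2$, the Alekseev--Bollob\'as--Thomason theorem lists the possible rates. Falgas-Ravry, O'Connell and Uzzell asked for the possible rates, and for the rough structure of entropy maximisers, when $k\geq3$.

We show that every such property has an entropy maximiser described by a countable configuration of vectors in Hilbert space. For every $k\geq4$ the set of rates undergoes a transition at an explicit constant $\rho_0=2.53877\ldots$, which does not depend on $k$. The rates below $\rho_0$ are countable, and each is attained by a construction with finitely many parts. An interval of rates begins exactly at $\rho_0$, and every real number in $[2.67,k]$ is a rate. This characterises the set of rates outside the window $(\rho_0,2.67)$. The same results hold for directed graphs, while for $k=3$ finitely many parts always suffice.
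\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation and basic definitions}

Throughout, $k\geq2$ is an integer, $[n]=\{1,\ldots,n\}$, and logarithms are natural. A \emph{$k$-colouring} of $K_n$ is a map $c:E(K_n)\to[k]$. A \emph{property} is a sequence $\PP=(\PP_n)_{n\in\N}$, where $\PP_n$ is a nonempty set of $k$-colourings of $K_n$. It is \emph{order-hereditary} if restricting a member to a set of vertices, and relabelling these in increasing order, always gives a member. It is \emph{hereditary} if it is also invariant under permutations of the vertices.

A \emph{template} $t$ assigns a nonempty palette $t(e)\subseteq[k]$ to each edge $e$ of $K_n$. Its \emph{entropy} is $\Ent(t)=\sum_e\log|t(e)|$. We call $t$ a \emph{$\PP$-template} if every colouring $c$ with $c(e)\in t(e)$ for all $e$ belongs to $\PP_n$. We write $\ex(n,\PP)$ for the largest entropy of a $\PP$-template on $n$ vertices.

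\subsection{Background: speeds of multicolour properties}

Using the container method of Balogh--Morris--Samotij~\cite{BMS} and Saxton--Thomason~\cite{ST}, Falgas-Ravry, O'Connell and Uzzell reduced counting to an extremal problem for templates. Terry~\cite{Terry} independently proved a closely related result.

\begin{theorem}[{\cite[Proposition 2.10 and Corollary 2.15]{FOU}}]\label{thm:FOU}
Let $\PP$ be an order-hereditary property of $k$-colourings. Then $\ex(n,\PP)/\binom n2$ is nonincreasing, and its limit $h(\PP)$ satisfies
\[\log|\PP_n|=\bigl(h(\PP)+o(1)\bigr)\binom n2 .\]
\end{theorem}

We call $\rho(\PP)=e^{h(\PP)}$ the \emph{growth rate} of $\PP$. The \emph{entropy density} of~\cite{FOU} is $\log_k\rho(\PP)$. Let $\RR_k$ be the set of growth rates of order-hereditary properties of $k$-colourings. We shall see that hereditary properties give the same set.

Alekseev~\cite{Alekseev} and Bollob\'as--Thomason~\cite{BT} proved that the growth rates of hereditary properties of graphs are $2$ and the numbers $2^{1-1/r}$, $r\in\N$. For more colours, Alekseev and Sorochan~\cite{AS} showed that the smallest rate greater than $1$ is $\sqrt2$, and Sorochan~\cite{Sorochan} studied compositions of hereditary classes. Problem~5.1 of~\cite{FOU}, which is raised again in~\cite[Section 5.6]{FHSU}, asks for a description of $\RR_k$ and of the rough structure of entropy maximisers for $k\geq3$. This problem is the subject of the present paper.

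\subsection{Background: sets of extremal densities}

Brown, Erd\H os and Simonovits~\cite{BES,BS} showed that extremal problems for digraphs and multigraphs are governed by quadratic forms over a simplex. Sidorenko~\cite{Sidorenko} studied the optimal matrices that arise, and R\"odl and Sidorenko~\cite{RS} showed that the Tur\'an densities of multigraphs with multiplicity at most $q$ are not well-ordered when $q\geq4$.

Intervals of Tur\'an densities of hypergraphs were found recently by Liu and Pikhurko~\cite{LP}. For uniform Tur\'an densities in large uniformity, Li and Liu~\cite{LL} located a transition from countably many values to an interval. A transition from countably to uncountably many growth rates also occurs for permutation classes~\cite{Vatter}. For ordinary graphs nothing of this kind happens. We show that it does happen as soon as the edges may take four colours.

\subsection{Contributions of this paper}

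Put $L_k=\{\log1,\log2,\ldots,\log k\}$. In this paper `countable' includes `finite'.

\begin{definition}[Patterns]
A \emph{$k$-pattern} is a symmetric function $D:I\times I\to L_k$ on a nonempty countable set $I$. It is \emph{finite} if $I$ is. For a probability vector $x$ on $I$, put
\[D(x)=\sum_{i,j\in I}D(i,j)x_ix_j,\qquad\text{and let}\qquad\lambda(D)=\sup_xD(x).\]
A property $\PP$ \emph{supports} $(D,x)$ if there are $\PP$-templates $t_n$ for $K_n$ and maps $\phi_n:[n]\to I$ such that
\begin{enumerate}[(i)]
\item $|\phi_n^{-1}(i)|/n\to x_i$ for every $i\in I$, and
\item $\log|t_n(uv)|=D(\phi_n(u),\phi_n(v))$ for all but $o(n^2)$ edges $uv$.
\end{enumerate}
If in addition $D(x)=h(\PP)$, then $(D,x)$ is \emph{extremal} for $\PP$.
\end{definition}

The templates in this definition have entropy $(D(x)+o(1))\binom n2$. So an extremal pattern describes the palette sizes of an asymptotic entropy maximiser. Our first result provides one for every property.

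\begin{theorem}[Structure of entropy maximisers]\label{thm:structure}
Let $\PP$ be an order-hereditary property of $k$-colourings. There are a countable subset $X$ of a real Hilbert space and a probability vector $x$ on $X$, with $\sum_ux_uu=0$, such that
\[D(u,v)=h(\PP)-\ip uv\]
is a $k$-pattern and $(D,x)$ is extremal for $\PP$. Moreover, $\RR_k=\{e^{\lambda(D)}:D\text{ is a $k$-pattern}\}$.
\end{theorem}

Our main result says when infinitely many parts first become necessary, and what they produce. The following constants are fixed for the rest of the paper:
\begin{align*}
a&=\log2=0.693147\ldots,& b&=\log3=1.098612\ldots,& h_0&=\tfrac12\log6=0.895879\ldots,\\
\beta&=\log\tfrac32=0.405465\ldots,&\gamma&=\log\tfrac43=0.287682\ldots.
\end{align*}
Let $\sigma=0.153306\ldots$ be the smaller root of $\sigma(a-\sigma)=\gamma^2$, and set
\[\alpha=h_0+\frac{(\beta/2)^2}{h_0+\beta-\sigma}=0.931680\ldots,\qquad\rho_0=e^\alpha=2.53877\ldots.\]

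\begin{theorem}[Below the threshold]\label{thm:below}
Let $\PP$ be an order-hereditary property of $k$-colourings. If $\rho(\PP)<\rho_0$, or if $k\leq3$, then $\PP$ has a finite extremal pattern. Consequently, for every $k$,
\[\RR_k\cap[1,\rho_0)=\{e^{\lambda(D)}:D\text{ is a finite $k$-pattern}\}\cap[1,\rho_0).\]
This set is countable, and so is $\RR_3$.
\end{theorem}

\begin{theorem}[Above the threshold]\label{thm:above}
For every $k\geq4$,
\[[\rho_0,\ \rho_0+5\cdot10^{-5}]\cup[2.67,\ k]\subseteq\RR_k .\]
\end{theorem}

Each theorem shows that the constant $\rho_0$ in the other is best possible. In the normalisation of~\cite{FOU}, the entropy densities for $k\geq4$ fill $[\log_k2.67,1]$, which is almost all of $[0,1]$ when $k$ is large. For all but countably many of these densities, no entropy maximiser has finitely many parts. We do not determine $\RR_k$ completely inside the window $(\rho_0,2.67)$; see Section~\ref{sec:conclusion}.

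Several of our tools come from earlier work. The reduction to quadratic forms follows~\cite{BES,BS}. The definiteness of optimal matrices appears in~\cite{Sidorenko}, and the passage from such matrices to Hilbert space is Schoenberg's~\cite{Schoenberg}. Li and Liu~\cite{LL} use limits of configurations on a sphere to prove a finite attainment theorem in their setting. Our trees adapt Shearer's construction~\cite{Shearer} of limit points of spectral radii, and joins are used to spread an interval as in~\cite{LP}. The main new step is the analysis of configurations with two limit points, which identifies $\rho_0$.

\subsection{Structure of the paper}

Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:below} analyses the resulting configurations and proves Theorem~\ref{thm:below}. Section~\ref{sec:above} contains the constructions for Theorem~\ref{thm:above}. Section~\ref{sec:applications} treats digraphs and finitely defined properties, and Section~\ref{sec:conclusion} closes with an open problem.

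\section{Entropy maximisers in Hilbert space}\label{sec:structure}

\subsection{From patterns to properties}

Given a $k$-pattern $D$ on $I$, let $\PP(D)_n$ consist of the colourings $c$ for which some map $\phi:[n]\to I$ satisfies $\log c(uv)\leq D(\phi(u),\phi(v))$ on every edge. This property is hereditary, and it is closed under decreasing the colour of an edge.

\begin{proposition}\label{prop:realise}
For every $k$-pattern $D$ we have $h(\PP(D))=\lambda(D)$.
\end{proposition}

\begin{proof}
For any $\phi$, the palettes $\{1,\ldots,e^{D(\phi(u),\phi(v))}\}$ form a $\PP(D)$-template. This gives $h(\PP(D))\geq\lambda(D)$. Conversely, let $t$ be a $\PP(D)$-template. The colouring $c(e)=\max t(e)$ lies in $\PP(D)$, as witnessed by some $\phi$, and $|t(e)|\leq c(e)$. Hence
\[\Ent(t)\leq\sum_{u<v}D(\phi(u),\phi(v))\leq\lambda(D)\,n^2/2.\qedhere\]
\end{proof}

\subsection{From properties to patterns}

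Fix an order-hereditary property $\PP$ and write $h=h(\PP)$. A pattern $A$ on $[m]$ with zero diagonal is \emph{available} if, for every $s$, there is a $\PP$-template $t$ whose vertices split into classes $V_1,\ldots,V_m$ of size $s$ such that $\log|t(uv)|=A(i,j)$ for all distinct $u\in V_i$ and $v\in V_j$.

By passing to subsets we may make the class sizes arbitrary. Thus an available $A$ has $\lambda(A)\leq h$. Also, for any map $\psi:[m']\to[m]$, the \emph{pullback} $(i,j)\mapsto A(\psi(i),\psi(j))$ is again available.

\begin{lemma}\label{lem:available}
The supremum of $\lambda(A)$ over available patterns $A$ is $h$.
\end{lemma}

\begin{proof}
Fix $m\geq2$ and $\eta>0$. For each $n\geq m$, take a $\PP$-template on $n$ vertices with entropy at least $h\binom n2$. By averaging, a proportion of its $m$-sets that is bounded away from zero span entropy at least $(h-\eta)\binom m2$. So there is a pattern $A$ on $[m]$, with zero diagonal and $\lambda(A)\geq(h-\eta)(1-1/m)$, with the following property. For infinitely many $n$, there are $\Omega(n^m)$ tuples $v_1<\cdots<v_m$ with $\log|t(v_iv_j)|=A(i,j)$ for all $i\neq j$.

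These tuples form an $m$-partite $m$-graph of positive density. By a theorem of Erd\H os~\cite{Erdos}, for any fixed $s$ and large $n$ it contains a complete $m$-partite $m$-graph with classes of size $s$. These classes are disjoint subsets of $[n]$. Shrinking the palettes inside them to singletons shows that $A$ is available. Now let $m\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
There is a countable, weakly compact subset $X$ of a separable real Hilbert space such that $D(u,v)=h-\ip uv$ has the following properties.
\begin{enumerate}[(a)]
\item $D$ is a $k$-pattern on $X$.
\item A point $p\in X$ is a limit point of $X$ in the weak topology if and only if $D(p,p)>0$.
\item Some probability vector $x$ on $X$ satisfies $\sum_ux_uu=0$.
\item $\PP$ supports $(D,y)$ for every probability vector $y$ on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h=0$, take $X=\{0\}$. Otherwise choose available patterns $A_n$ with $\lambda_n=\lambda(A_n)\to h$. After deleting indices, we may assume that $A_n$ has a maximising vector $\xi$ with all entries positive. Regarding $A_n$ as a matrix, we then have $A_n\xi=\lambda_n\mathbf 1$, and $z^{T}A_nz\leq0$ whenever $\sum_iz_i=0$. Every vector is the sum of such a $z$ and a multiple of $\xi$. It follows that the matrix $(\lambda_n-A_n(i,j))$ is positive semidefinite and annihilates $\xi$. It is therefore the Gram matrix of vectors $v_i$ with $\norm{v_i}^2=\lambda_n$ and $\sum_i\xi_iv_i=0$.

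The average of $m$ of these vectors, sampled independently according to $\xi$, has expected squared norm $\lambda_n/m$. Split $\N$ into blocks $B_1,B_2,\ldots$ with $|B_m|=m$. We can then choose a map $\psi_n$ from $\N$ to the index set of $A_n$ such that, for every $m$, the average of $v_{\psi_n(i)}$ over $i\in B_m$ has squared norm at most $\lambda_n/m$.

Pass to a subsequence along which each $A_n(\psi_n(i),\psi_n(j))$ is eventually constant, with value $A(i,j)$. Every finite restriction of $A$ is available. Moreover, $(h-A(i,j))$ is the Gram matrix of a sequence of vectors $w_1,w_2,\ldots$ whose averages over the blocks tend to $0$. Let $S$ be the set of these vectors. We work in the closed span of $S$, and let $X$ be the weak closure of $S$. Then $X$ is weakly compact and metrisable, and its points have norm at most $\sqrt h$.

The function $D$ is weakly continuous in each variable and maps $S\times S$ into the finite set $L_k$. Hence it maps $X\times X$ into $L_k$. If $u\neq v$ lie in $X$, then some $w\in S$ has $\ip{u-v}{w}\neq0$. This number is a difference of two elements of $L_k$, so $\norm{u-v}\geq\log(\frac k{k-1})/\sqrt h$. By separability, $X$ is countable. This proves (a).

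If $D(p,p)>0$, then $p\notin S$, so $p$ is a limit point. If $D(p,p)=0$, then $\norm p=\sqrt h$. In that case any sequence in $X$ converging weakly to $p$ converges in norm, and so is eventually constant. This proves (b). For (c), take a subsequential limit of the empirical measures of the blocks on the compact space $X$.

For (d), a diagonal argument lets us assume that $y$ has finite support $F$, and lets us tolerate errors on an arbitrarily small proportion of the edges. Fix a large integer $M$. For each $(u,l)\in F\times[M]$ in turn, choose $u^l\in S$ such that $D(u^l,v)=D(u,v)$ for all $v\in F$ and for all previously chosen points $v$. This is possible because these conditions define a weak neighbourhood of $u$. Then $D(u^l,v^{l'})=D(u,v)$ whenever $(u,l)\neq(v,l')$, and the pattern $(D(u^l,v^{l'}))$ is available. Take a corresponding template in which the class of $(u,l)$ has about $y_un/M$ vertices, and map that class to $u$. Only edges inside classes can have the wrong palette size, and these form a proportion at most $1/M+o(1)$ of all edges.
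\end{proof}

For points $u,v\in X$ and a probability vector $y$ on $X$, the definition of $D$ gives
\begin{equation}\label{eq:basic}
\norm{u-v}^2=2D(u,v)-D(u,u)-D(v,v),\qquad D(y)=h-\Bigl\lVert\sum_uy_uu\Bigr\rVert^2\leq h.
\end{equation}
In particular, $D(u,v)\geq a$ whenever $u\neq v$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $X$ and $x$ from Proposition~\ref{prop:hilbert}. By~\eqref{eq:basic} we have $D(x)=\lambda(D)=h$, so $(D,x)$ is extremal. The description of $\RR_k$ now follows from Proposition~\ref{prop:realise}.
\end{proof}

\section{Finite patterns below the threshold}\label{sec:below}

We keep $X$, $D$ and $x$ from Proposition~\ref{prop:hilbert}. Say that $X$ is \emph{finitely centred} if $0$ is a convex combination of finitely many points of $X$. In that case $\PP$ has a finite extremal pattern, by~\eqref{eq:basic} and Proposition~\ref{prop:hilbert}(d).

\subsection{Limit points and their classes}

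Assume that $h<b$. By~\eqref{eq:basic}, every limit point $p$ has $D(p,p)=a$, and distinct limit points have $D(p,p')\geq b$. The uniform vector on $t$ limit points then gives
\begin{equation}\label{eq:t}
h\geq b-\beta/t.
\end{equation}
So there are finitely many limit points $p_1,\ldots,p_t$. If $t=0$, then $X$ is finite, so we assume $t\geq1$.

An isolated point $z$ has \emph{class $i$} if $D(z,p_j)=D(p_i,p_j)$ for all $j$. We call $z$ \emph{regular} if it has a class, and \emph{exceptional} otherwise. The points of class $i$, together with $p_i$, form a clopen set whose only limit point is $p_i$. Compactness therefore gives two facts.
\begin{itemize}
\item There are finitely many exceptional points.
\item For each $u\in X$, all but finitely many points $z$ of class $i$ satisfy $D(z,u)=D(p_i,u)$.
\end{itemize}
For $z$ of class $i$, put $\bar z=z-p_i$. Then
\begin{equation}\label{eq:bar}
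\ip{\bar z}{u}=D(p_i,u)-D(z,u)\qquad(u\in X).
\end{equation}
So $\bar z$ is orthogonal to every $p_j$, and $\norm{\bar z}^2=a$. If $z'$ has class $j$, then
\begin{equation}\label{eq:barbar}
\ip{\bar z}{\bar z'}=\ip{\bar z}{z'}=D(p_i,p_j)-D(z,z').
\end{equation}

\begin{lemma}\label{lem:one}
If $t=1$ or $k\leq3$, then $X$ is finitely centred.
\end{lemma}

\begin{proof}
Define a graph on the regular points by joining $z$ and $z'$ when $\ip{\bar z}{\bar z'}<0$. By~\eqref{eq:barbar} and the hypothesis, adjacent points have the same class and satisfy $\ip{\bar z}{\bar z'}\leq-\beta$. Distinct non-adjacent points of the same class satisfy $\ip{\bar z}{\bar z'}=0$.

A connected graph on five vertices has a nonnegative unit eigenvector $y$ with eigenvalue at least $\sqrt3$. Such a subgraph would give $\norm{\sum_zy_z\bar z}^2\leq a-\sqrt3\,\beta$, which is negative as $\sqrt3\,\beta>0.702$. So every component has at most four vertices.

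For all but finitely many components $Y$, the vectors $\bar z$ with $z\in Y$ are orthogonal to every exceptional point. For such a $Y$, put $v=\sum_{z\in Y}x_z\bar z$. Then $\ip vu\geq0$ for all $u\in X\setminus Y$, and $\ip{v}{\sum_{z\in Y}x_zz}=\norm v^2$. Hence
\[0=\Bigl\langle v,\sum_ux_uu\Bigr\rangle\geq\norm v^2 .\]
Thus $v=0$, and moving the weight of $Y$ to the limit point of its class does not change $\sum_ux_uu$. Doing this for all such $Y$ leaves a finitely supported probability vector.
\end{proof}

\subsection{Two limit points}

In this subsection and the next, assume that $h<\alpha$ and $t\geq2$. Since $b-\beta/3>0.96$, inequality~\eqref{eq:t} gives $t=2$. Since $\frac12(\log2+\log4)>1$, inequality~\eqref{eq:basic} gives $D(p_1,p_2)=b$. Put
\[m=\tfrac12(p_1+p_2),\qquad\delta=\norm m^2=h-h_0<\alpha-h_0<0.0359 .\]
If $\delta=0$, then $X$ is finitely centred, so assume $\delta>0$. Note that $m\perp p_1-p_2$ and $\norm{p_1-p_2}^2=2\beta$.

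For any $u\in X$, let $\bar u$ be the component of $u-m$ orthogonal to $p_1-p_2$. This agrees with the earlier definition for regular points, and $\bar p_1=\bar p_2=0$. Set
\[e(u)=\frac{D(u,p_1)+D(u,p_2)}2-h_0,\qquad\tau(u)=\frac{D(u,p_2)-D(u,p_1)}{\sqrt{2\beta}} .\]
Here $\tau(u)$ is the coordinate of $u-m$ in the direction of $p_1-p_2$. Expanding the inner products gives
\begin{equation}\label{eq:gram}
\ip{\bar u}{m}=-e(u),\qquad\ip{\bar u}{\bar v}=h_0+e(u)+e(v)-D(u,v)-\tau(u)\tau(v).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
e(u)^2\leq\delta\norm{\bar u}^2,\qquad\bigl(e(u)+e(v)\bigr)^2\leq\delta\norm{\bar u+\bar v}^2 .
\end{equation}
An isolated point $u$ has \emph{type} $(i,j)$ if $D(u,p_1)=\log i$ and $D(u,p_2)=\log j$. We have $i,j\geq2$ and $e(u)=\frac12\log(ij/6)$. The regular points are those of types $(2,3)$ and $(3,2)$.

\begin{lemma}\label{lem:unique}
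There is exactly one exceptional point $w$. It has type $(3,3)$, $(2,4)$ or $(4,2)$, and $x_w=\delta/e(w)$.
\end{lemma}

\begin{proof}
A point $u$ of type $(2,2)$ has $e(u)=-\beta/2$ and $\norm{\bar u}^2=h_0-\beta$, so~\eqref{eq:CS} gives $\delta>0.08$. A point $u$ with $ij\geq10$ has $e(u)>0.255$ and $\norm{\bar u}^2\leq h_0+2e(u)$, so $\delta>0.046$. Both are impossible. The remaining exceptional types have
\[\begin{array}{lll}
(3,3):&e(u)=\beta/2,&\norm{\bar u}^2=h_0+\beta=1.30134\ldots,\\[2pt]
(2,4),\ (4,2):&e(u)=\gamma/2,&\norm{\bar u}^2=h_0+\gamma-a^2/(2\beta)=0.59109\ldots.
\end{array}\]
Suppose that $u$ and $v$ are distinct exceptional points. Using $D(u,v)\geq a$ in~\eqref{eq:gram}, and then applying~\eqref{eq:CS}, we obtain the following bounds.
\[\begin{array}{l|c|c|c|c}
\text{types}&\ip{\bar u}{\bar v}\leq&\norm{\bar u+\bar v}^2\leq&e(u)+e(v)&\delta>\\\hline
\text{both }(3,3)&0.609&3.83&\beta&0.042\\
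\text{exactly one }(3,3)&0.550&3.00&a/2&0.040\\
\text{neither }(3,3)&0.390&1.97&\gamma&0.042
\end{array}\]
The last row needs a further remark. If the types are equal, then $\ip{\bar u}{\bar v}=0.591\ldots-D(u,v)<0$. If they differ, then $\ip{\bar u}{\bar v}=1.7760\ldots-D(u,v)$. This is at most $\norm{\bar u}\norm{\bar v}<0.592$, which forces $D(u,v)\geq\log4$. Every row contradicts $\delta<0.0359$, so there is at most one exceptional point.

Finally, projecting the equation $\sum_ux_uu=0$ gives
\begin{equation}\label{eq:projected}
m+\sum_ux_u\bar u=0 .
\end{equation}
Taking the inner product with $m$ yields $\delta=\sum_ux_ue(u)$. Since $e$ vanishes at regular points and at limit points, the lemma follows.
\end{proof}

Let $Z$ be the closed span of the vectors $\bar z$ with $z$ regular. By~\eqref{eq:projected},
\begin{equation}\label{eq:r}
r:=-\frac m{x_w}=\bar w+\sum_{z\text{ regular}}\frac{x_z}{x_w}\,\bar z .
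\end{equation}
As $m\perp Z$, the vector $r$ is the component of $\bar w$ orthogonal to $Z$. Let $s$ be the squared norm of the component of $\bar w$ in $Z$. Since $\norm r^2=\delta/x_w^2=e(w)^2/\delta$, we have
\begin{equation}\label{eq:delta}
\delta=\frac{e(w)^2}{\norm{\bar w}^2-s}.
\end{equation}

\begin{lemma}\label{lem:24}
If $w$ has type $(2,4)$ or $(4,2)$, then $X$ is finitely centred.
\end{lemma}

\begin{proof}
For regular $z$ we have $\ip{\bar z}{\bar w}=\ip{\bar z}{w}$. By~\eqref{eq:bar}, this is either zero or at least $\log\frac54$ in absolute value. If it is nonzero for some $z$, then $s\geq(\log\frac54)^2/a>0.071$, and~\eqref{eq:delta} gives $\delta>0.039$, a contradiction. Hence $r=\bar w$ and $\sum_{z\text{ regular}}x_z\bar z=0$. We may therefore move the weight of each class to its limit point.
\end{proof}

\subsection{The critical case}

It remains to treat type $(3,3)$. Here~\eqref{eq:delta} and the definition of $\alpha$ show that $h<\alpha$ says precisely that $s<\sigma$. Thus
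\begin{equation}\label{eq:gain}
\norm{\bar w}^2-\norm{\bar w+v}^2\leq s<\sigma\qquad\text{for every }v\in Z.
\end{equation}
For distinct points $u,v$, each of which is regular or equal to $w$, put $\varepsilon(u,v)=-\ip{\bar u}{\bar v}$. By~\eqref{eq:bar} and~\eqref{eq:barbar}, there is an integer $j\geq2$ such that $\varepsilon(u,v)=\log(j/2)$ if $u$ and $v$ share a class, and $\varepsilon(u,v)=\log(j/3)$ otherwise. Hence
\[\varepsilon(u,v)\in\{-\beta,0,\gamma\}\cup[\beta,\infty),\]
and the values $-\beta$ and $\gamma$ do not occur within a class.

A \emph{chain of length $j\geq0$} is a sequence of distinct points $z_0=w,z_1,\ldots,z_j$ with $\varepsilon(z_i,z_{i+1})=\gamma$ for all $i<j$, and with $\varepsilon(z_i,z_l)=0$ whenever $l\geq i+2$.

\begin{observation}\label{obs:pull}
Let $z_0,\ldots,z_i$ be a chain, and let $v\in Z$ be orthogonal to $\bar z_0,\ldots,\bar z_{i-1}$. Then $-2\ip{\bar z_i}{v}-\norm v^2<\sigma$.
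\end{observation}

\begin{proof}
We use induction on $i$, the case $i=0$ being~\eqref{eq:gain}. Suppose that the inequality fails for some $i\geq1$. Then $\norm{\bar z_i+v}^2\leq a-\sigma$. The vector $v'=(\sigma/\gamma)(\bar z_i+v)$ is orthogonal to $\bar z_0,\ldots,\bar z_{i-2}$, and
\[-2\ip{\bar z_{i-1}}{v'}-\norm{v'}^2\geq2\sigma-\frac{\sigma^2(a-\sigma)}{\gamma^2}=\sigma .\]
This contradicts the case $i-1$.
\end{proof}

\begin{lemma}\label{lem:critical}
There is a finite combination $r'=\bar w+\sum_zy_z\bar z$, over regular points $z$, with $y_z>0$ and $\sum_zy_z\leq2$, such that $\ip{r'}{\bar u}\geq0$ for every regular point $u$, with equality for the points used in the combination.
\end{lemma}

\begin{proof}
Put $s_0=0$ and $s_{i+1}=\gamma^2/(a-s_i)$. This sequence increases to $\sigma$. Given a chain of length $j$, define
\[y_0=1,\qquad y_{i+1}=y_is_{j-i}/\gamma\quad(0\leq i<j),\qquad r_1=\sum_{i=0}^jy_i\bar z_i .\]
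With $y_{j+1}=0$, the recurrence gives $ay_i=\gamma(y_{i-1}+y_{i+1})$ for $1\leq i\leq j$. Hence $r_1$ is orthogonal to $\bar z_1,\ldots,\bar z_j$. Taking the inner product of $r_1$ with the tail $T_i=\sum_{l>i}y_l\bar z_l$ shows that
\[\norm{T_i}^2=\gamma y_iy_{i+1}=s_{j-i}y_i^2\leq\sigma y_i^2 .\]
It follows that $\norm{\bar w}^2-\norm{r_1}^2=s_j$, so $s_j\leq s<\sigma$ by~\eqref{eq:gain}. The lengths of chains are therefore bounded. Fix a longest chain.

Since $\sigma/\gamma<0.54$, we have $\sum_{i\geq1}y_i<2$. So we may take $r'=r_1$, unless some regular point $u$ has $\ip{r_1}{\bar u}<0$. Such a point $u$ is not on the chain. Let $i$ be least with $\varepsilon(z_i,u)\neq0$. There are three cases.

\emph{Case 1: $\varepsilon(z_i,u)=-\beta$.} Then $\ip{r_1}{\bar u}=\beta y_i+\ip{T_i}{\bar u}\geq(\beta-\sqrt{a\sigma})y_i$. This is positive because $\sqrt{a\sigma}<0.33$, a contradiction.

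\emph{Case 2: $\varepsilon(z_i,u)\geq\beta$.} Apply Observation~\ref{obs:pull} with $v=(\beta/a)\bar u$. It gives $\beta^2/a<\sigma$, whereas $\beta^2/a>0.23$.

\emph{Case 3: $\varepsilon(z_i,u)=\gamma$.} Then $i<j$, as otherwise $u$ would extend the chain. If $\varepsilon(u,z_{i+1})\geq0$, apply Observation~\ref{obs:pull} with $v=(\gamma/a)(\bar u+\bar z_{i+1})$. It gives $2\gamma^2/a<\sigma$, whereas $2\gamma^2/a>0.23$. So $\varepsilon(u,z_{i+1})=-\beta$, and $u$ and $z_{i+1}$ have different classes. If $i\geq1$, then both would lie in the class opposite to that of $z_i$. Hence $i=0$.

We are left with points $u$ and $z_1$, of different classes, for which $\varepsilon(w,u)=\varepsilon(w,z_1)=\gamma$ and $\varepsilon(u,z_1)=-\beta$. Put
\[T=\frac\gamma b(\bar u+\bar z_1),\qquad r_2=\bar w+T .\]
As $a+\beta=b$, the vector $r_2$ is orthogonal to $\bar u$ and $\bar z_1$, and
\[\norm{\bar w}^2-\norm{r_2}^2=\norm T^2=2\gamma^2/b=0.15066\ldots.\]
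We claim that $r'=r_2$ works. Suppose instead that $q=-\ip{r_2}{\bar u'}>0$ for some regular point $u'$. Then $u'\neq u,z_1$, and
\[q=\varepsilon(w,u')+\frac\gamma b\,\theta,\qquad\text{where }\theta=\varepsilon(u,u')+\varepsilon(z_1,u').\]
The point $u'$ shares a class with exactly one of $u$ and $z_1$. So $\theta=\log(ll'/6)$ for some integers $l,l'\geq2$, and hence $\theta\in\{-\beta,0\}\cup[\gamma,\infty)$.

If $\varepsilon(w,u')=-\beta$, then $q\leq-\beta+\sqrt a\,\norm T<0$, which is impossible. If $\varepsilon(w,u')=0$, then $q\geq\gamma^2/b>0.075$. If $\varepsilon(w,u')\geq\gamma$, then $q\geq\gamma-\gamma\beta/b>0.18$. Thus $q>0.075$. Applying~\eqref{eq:gain} with $v=T+(q/a)\bar u'$ now gives
\[\sigma>2\gamma^2/b+q^2/a>0.158,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
If $k\leq3$ and $h=b$, then $D(x)=b$ forces $D(u,u)=b$, and so $u=0$, for every $u$ in the support of $x$. Thus $X$ is finitely centred. By Lemmas~\ref{lem:one}, \ref{lem:unique} and~\ref{lem:24}, the only remaining case is the critical one.

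Let $r'$ be as in Lemma~\ref{lem:critical}. By~\eqref{eq:r}, we have $\ip{r'}{r}\geq\ip{r'}{\bar w}=\norm{r'}^2$. On the other hand, $\ip{r'}{r}=\norm r^2$, because $r'-r\in Z$. Hence $\norm{r'-r}^2=\norm{r'}^2-\norm r^2\leq0$, so $r'=r$.

Give weight $x_w$ to $w$, give weight $x_wy_z$ to each point $z$ used in $r'$, and give $p_i$ the weight
\[\frac{1-x_w}2-x_w\sum_{z\text{ of class }i}y_z .\]
This is positive, since $x_w=2\delta/\beta<1/5$ and $\sum_zy_z\leq2$. The weights sum to $1$. As $\tau(w)=0$, we have $w-m=\bar w$, so the barycentre of these weights is $m+x_wr'=0$. Thus $X$ is finitely centred.

The description of $\RR_k\cap[1,\rho_0)$ follows from~\eqref{eq:basic} and Proposition~\ref{prop:realise}. Finally, there are only countably many finite patterns up to relabelling.
\end{proof}

\section{Intervals above the threshold}\label{sec:above}

The proof of Theorem~\ref{thm:below} breaks down when there is an infinite chain. We now attach small branches to an infinite chain, and use them to adjust the growth rate continuously.

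\subsection{Weighted trees}

\begin{definition}
An \emph{$s$-tree} is a locally finite rooted tree with edge labels $\varepsilon(uv)\in\{\beta,\gamma\}$ and positive vertex weights $y_v$, satisfying the following conditions. The root $o$ has weight $1$, the edges at $o$ have label $\gamma$, and
\[\sum_{v\sim o}\varepsilon(ov)y_v=s,\qquad\sum_{v\sim u}\varepsilon(uv)y_v=ay_u\quad\text{for all }u\neq o.\]
Its \emph{mass} is $\sum_{v\neq o}y_v$.
\end{definition}

We use three finite examples. Each $T_j$ below is a $\varphi_j$-tree of mass $\mu_j$.
\begin{itemize}
\item $T_0$ is a single vertex, so $\varphi_0=\mu_0=0$.
\item $T_1$ is an edge whose non-root end has weight $\gamma/a$. Here $\varphi_1=\gamma^2/a=0.11939\ldots$ and $\mu_1<0.416$.
\item $T_2$ is a path from the root with labels $\gamma,\beta$ and non-root weights $a/b,\beta/b$. Here $\varphi_2=\gamma a/b=0.18150\ldots$ and $\mu_2=1$.
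\end{itemize}

\begin{lemma}\label{lem:trees}
For every $s\in[\sigma,0.39]$ there is an $s$-tree of mass at most $7.6$. The mass can be taken to be at most $7$ if $s\geq\sigma+\varphi_1$, and at most $2$ if $s\leq0.154$.
\end{lemma}

\begin{proof}
Split $[\sigma,0.39]$ into
\[I_0=[\sigma,\sigma+\varphi_1),\qquad I_1=[\sigma+\varphi_1,\sigma+\varphi_2),\qquad I_2=[\sigma+\varphi_2,0.39].\]
For $s\in I_j$, put $f=s-\varphi_j$ and $s'=a-\gamma^2/f$. We have $\sigma\leq f<0.27271$, so $s'\in[\sigma,0.39]$. Moreover, $f\leq0.2155$ if $j\neq0$.

Define the tree for $s$ recursively. Take a copy of $T_j$, and join its root by an edge labelled $\gamma$ to the root of the tree for $s'$, with all weights of the latter multiplied by $f/\gamma$. This produces an infinite path with a finite tree attached at each vertex. The condition at the root holds because $\varphi_j+f=s$. At the next vertex of the path, the condition reads $\gamma+s'f/\gamma=af/\gamma$, which holds by the choice of $s'$. The same calculation applies all along the path, so we have an $s$-tree.

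Its mass is the increasing limit of $M_n(s)$, where $M_0=0$ and
\[M_{n+1}(s)=\mu_j+\frac f\gamma\bigl(1+M_n(s')\bigr).\]
We show by induction that $M_n$ is at most $7.6$ on $I_0$, at most $6.5$ on $I_1$, and at most $7$ on $I_2$.

First suppose that $f\leq0.2155$, so that $s'<0.31$. Either $s'\in I_0$ and $f/\gamma\leq0.685$, or $s'\in I_1$ and $f/\gamma\leq0.75$. As $0.685\cdot8.6<6$ and $0.75\cdot7.5<6$, we get $M_{n+1}(s)\leq\mu_j+6$, which suffices. Now suppose that $f>0.2155$. Then $s\in I_0$, $s'\notin I_0$ and $f/\gamma\leq0.948$. So $M_{n+1}(s)\leq0.948\cdot8<7.6$. This completes the induction.

If $s\leq0.154$, then the first four parameters in the recursion are at most $0.154$, $0.1558$, $0.1618$ and $0.1815$, respectively. All four lie in $I_0$, so the mass is at most
\[0.536\Bigl(1+0.542\bigl(1+0.563\,(1+0.631\cdot8.6)\bigr)\Bigr)<2.\qedhere\]
\end{proof}

\subsection{From trees to patterns}

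\begin{lemma}\label{lem:pattern}
Let $s<a$, let $q\in\N$, and put
\[\Psi=\frac1{a-s}+\frac{q-1}a,\qquad\Phi=\frac2\beta+\frac1{\beta+1/\Psi}.\]
If there is an $s$-tree of mass at most $(a-s)(\Psi+1/\beta)$, then some $4$-pattern $D$ has $\lambda(D)=b-1/\Phi$.
\end{lemma}

\begin{proof}
The index set consists of the vertices of the tree, whose root we call $w_1$, together with new indices $w_2,\ldots,w_q,p_1,p_2$. Put $w_1,\ldots,w_q$ in class $0$, and put $p_i$ in class $i$. Put the non-root vertices of the tree in classes $1$ and $2$, in such a way that edges labelled $\beta$ lie within a class and edges labelled $\gamma$ join different classes.

For distinct indices $u,v$, start with $D(u,v)=\log2$ within a class and $D(u,v)=\log3$ between classes. Then add $\varepsilon(uv)$ for each edge $uv$ of the tree, which produces the value $\log3$ or $\log4$. Set $D(p_i,p_i)=\log2$, and let all other diagonal entries be zero.

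For a probability vector $x$, let $W_i$ be the total weight of class $i$. Then
\[D(x)=b-\beta\sum_{i=0}^2W_i^2-a\sum_{v\neq p_1,p_2}x_v^2+2\sum_{\text{edges }uv}\varepsilon(uv)x_ux_v .\]
Apply the inequality $2x_ux_v\leq(y_v/y_u)x_u^2+(y_u/y_v)x_v^2$ to each edge. By the definition of an $s$-tree, this gives $D(x)\leq b-Q$, where
\[Q=\beta\sum_{i=0}^2W_i^2+(a-s)x_{w_1}^2+a\sum_{i=2}^qx_{w_i}^2 .\]
Equality holds if $x_v=y_vx_{w_1}$ for all vertices $v$ of the tree.

By Cauchy--Schwarz, the last two terms of $Q$ sum to at least $W_0^2/\Psi$, with equality for a suitable division of $W_0$, in which $x_{w_1}=W_0/((a-s)\Psi)$. A second application gives $Q\geq1/\Phi$, with equality when in addition
\[W_1=W_2=\frac1{\beta\Phi},\qquad W_0=\frac1{(\beta+1/\Psi)\Phi}.\]
For these values, $W_1=W_2=(a-s)(\Psi+1/\beta)x_{w_1}$. The assumption on the mass therefore allows us to give each tree vertex $v$ the weight $y_vx_{w_1}$, and to place the remaining weight of class $i$ on $p_i$. Equality then holds throughout.
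\end{proof}

\subsection{Joins}

\begin{observation}\label{obs:join}
For each $\ell\in L_k$, the set
\[G_\ell=\Bigl\{\frac1{\ell-\lambda(D)}:D\text{ is a $k$-pattern with }\lambda(D)<\ell\Bigr\}\]
is closed under addition.
\end{observation}

\begin{proof}
Take patterns $D_1$ and $D_2$ on disjoint sets, and give every pair between them the value $\ell$. The resulting pattern $D$ satisfies
\[\ell-\lambda(D)=\min_{0\leq\theta\leq1}\Bigl(\theta^2\bigl(\ell-\lambda(D_1)\bigr)+(1-\theta)^2\bigl(\ell-\lambda(D_2)\bigr)\Bigr).\]
The reciprocal of this minimum is the sum of the reciprocals of the $\ell-\lambda(D_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
By Proposition~\ref{prop:realise}, it suffices to construct patterns.

\emph{The interval at the threshold.} Take $q=1$ and $s\in[\sigma,0.154]$. Then $(a-s)(\Psi+1/\beta)=(b-s)/\beta>2$. By Lemmas~\ref{lem:trees} and~\ref{lem:pattern}, there is a $4$-pattern $D$ with
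\[\lambda(D)=b-\Bigl(\frac2\beta+\frac1{b-s}\Bigr)^{-1}=h_0+\frac{(\beta/2)^2}{h_0+\beta-s}.\]
These values fill an interval with left endpoint $\alpha$ and length greater than $2.1\cdot10^{-5}$. Exponentiating gives the first interval in the theorem.

\emph{The interval up to $3$.} As $s$ ranges over $[\sigma,0.39]$, the quantity $1/(a-s)$ covers $[1.853,3.298]$. This interval has length greater than $1/a$, so every $\Psi\geq21$ arises from some $s$ and $q$. For the trees of Lemma~\ref{lem:trees}, the mass divided by $a-s$ is at most
\[\max\Bigl\{\frac{7.6}{a-\sigma-\varphi_1},\ \frac7{a-0.39}\Bigr\}<23.1<21+\frac1\beta .\]
Hence Lemma~\ref{lem:pattern} applies for every $\Psi\geq21$, and
\[G_b\supseteq\Bigl[\frac2\beta+\frac1{\beta+1/21},\ \frac3\beta\Bigr)\supseteq[7.14,\,7.398].\]

The pattern on $[j]$ with zero diagonal and all other entries equal to $a$ shows that $g_j=1/(\beta+a/j)$ lies in $G_b$. We have $g_1<0.92$, $g_2=1.3297\ldots$ and $g_3=1.5710\ldots$. The sequence $(g_j)$ is concave and increases to $1/\beta>2.46$. So its gaps from $g_2$ onwards are less than $0.25$, which is less than the length of $[7.14,7.398]$. By Observation~\ref{obs:join}, $G_b$ contains $[8.47,9.8]$. Adding multiples of $g_1$ gives $G_b\supseteq[8.47,\infty)$.

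Since $b-1/8.47<0.981$, every number in $[0.981,b)$ is of the form $\lambda(D)$. So is $b$ itself, using a pattern with one index.

\emph{The interval up to $k$.} Let $4\leq j\leq k$, and suppose that every number in $[0.981,\log(j-1)]$ is of the form $\lambda(D)$. With $\ell=\log j$, we have
\[G_\ell\supseteq\Bigl[\frac1{\ell-0.981},\ \frac1{\log(j/(j-1))}\Bigr].\]
The left endpoint is less than $2.47$ and the right endpoint is greater than $3.47$. The zero pattern shows that $1/\ell\in G_\ell$, and $1/\ell<1$. By Observation~\ref{obs:join}, $G_\ell$ contains every number to the right of this interval. So every number in $[0.981,\ell)$ is attained, and $\ell$ is again attained by a pattern with one index. By induction we obtain all of $[0.981,\log k]$. As $e^{0.981}<2.67$, the proof is complete.
\end{proof}

\section{Examples and applications}\label{sec:applications}

\subsection{Digraphs}

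Digraphs here have no loops, but may contain both arcs between a pair of vertices. A digraph property is \emph{monotone} if it is hereditary and closed under deleting arcs. Growth rates are defined as before.

\begin{corollary}
The set of growth rates of hereditary properties of digraphs is $\RR_4$, and so is the set of growth rates of monotone properties of digraphs. In particular, only countably many of these rates lie below $\rho_0$, an interval of them begins at $\rho_0$, and every number in $[2.67,4]$ occurs.
\end{corollary}

\begin{proof}
As in~\cite[Observation 3.1]{FOU}, colour a pair $u<v$ with $1$, $2$, $3$ or $4$ according as it spans no arc, only the forward arc, only the backward arc, or both arcs. A hereditary property of digraphs becomes an order-hereditary property of $4$-colourings, so its growth rate lies in $\RR_4$.

Conversely, given a $4$-pattern $D$, take all digraphs isomorphic to one encoded by a member of $\PP(D)$. Deleting an arc decreases a colour, so this property is monotone. Its number of members on $[n]$ lies between $|\PP(D)_n|$ and $n!\,|\PP(D)_n|$. Its growth rate is therefore $e^{\lambda(D)}$.
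\end{proof}

\subsection{Finitely defined properties}

Only countably many properties are defined by finitely many forbidden colourings, so their growth rates cannot fill an interval. Nevertheless, they leave no gaps in the intervals we have found.

\begin{corollary}
For $k\geq4$, the growth rates of order-hereditary properties of $k$-colourings defined by finitely many forbidden colourings are dense in $[2.67,k]$.
\end{corollary}

\begin{proof}
By~\cite[Theorem 2.13]{FOU}, the growth rate of any order-hereditary property is a limit of growth rates of such finitely defined properties. Now apply Theorem~\ref{thm:above}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:below} and~\ref{thm:above} leave part of the window $(\rho_0,2.67)$ undecided. The constant $2.67$ reflects the mass condition in Lemma~\ref{lem:pattern}: the tree must fit inside the two classes that contain it. We have not optimised the mass bounds of Lemma~\ref{lem:trees}, and we do not know whether this condition causes any real gap.

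\begin{problem}
Let $k\geq4$. Is every number in $[\rho_0,2.67]$ the growth rate of a hereditary property of $k$-colourings?
\end{problem}

A positive answer would show that $\RR_k$ consists of exactly the interval $[\rho_0,k]$ and the rates of finite patterns below it.

\end{document}
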